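\documentclass[12pt]{article}
\usepackage{latexsym, amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \cI {\mathcal I}
\def \cK {\mathcal K}
\def \cN {\mathcal N}
\def \cG {\mathcal G}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Optimal linear extension for Sobolev spaces on weighted trees and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-40pt}

\begin{abstract}
Let $1 \leq p \leq \infty$, and let a function be prescribed at some of the vertices of a finite tree with arbitrary positive edge weights. We construct a linear operator that extends it to the whole tree, with a $\dot{W}^{1,p}$-seminorm at most $2e$ times the least possible. The constant $2e$ is optimal, already on radially-symmetric binary trees. This holds for every $p$ when the functions take values in a Banach space, and for $p = 1, \infty$ when they are real-valued. For real-valued functions and general $p$, the best constant exceeds one by an amount of order $(1-2/p)^2$. We also determine how far the result goes beyond trees: for $p \neq 2$, a minor-closed family of graphs admits uniformly bounded linear extension operators if and only if it omits some graph.
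\end{abstract}

\section{Introduction}
\label{sec1}

Let $(V,E)$ be a finite connected graph, with a weight $W_a > 0$ attached to every edge $a \in E$. Each edge $a$ is oriented in an arbitrary way, from $a^-$ to $a^+$. For a function $F$ from $V$ to a real Banach space $(X, |\cdot|)$ we put $\nabla F(a) = F(a^+) - F(a^-)$ and
$$ \| F \|_{\dot{W}^{1,p}(V)} = \Big( \sum_{a \in E} W_a |\nabla F(a)|^p \Big)^{1/p} \quad (1 \leq p < \infty), \qquad \| F \|_{\dot{W}^{1,\infty}(V)} = \max_{a \in E} W_a |\nabla F(a)|. $$
Fix a non-empty set $S \subseteq V$. The trace seminorm of $f: S \rightarrow X$ is
$$ \| f \|_{\dot{W}^{1,p}(S)} = \inf \left\{ \| F \|_{\dot{W}^{1,p}(V)} \, ; \, F|_S = f \right\}. $$
A {\it linear extension operator} is a linear map $H: X^S \rightarrow X^V$ with $(Hf)|_S = f$. Its norm is the least $\lambda \leq \infty$ such that $\| Hf \|_{\dot{W}^{1,p}(V)} \leq \lambda \| f \|_{\dot{W}^{1,p}(S)}$ for all $f$. We call $H$ {\it stochastic} if
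$$ Hf(x) = \sum_{\omega \in S} h(x,\omega) f(\omega), $$
where $h(x, \cdot)$ is a probability vector for each $x \in V$. Such an operator acts on functions with values in any Banach space. A {\it radially-symmetric binary tree} is the tree $V = \bigcup_{k=0}^N \{0,1\}^k$, with $S = \{0,1\}^N$ and with the weight of an edge depending only on its depth. We prove the following:

\begin{theorem} \label{thm_main} Let $1 \leq p \leq \infty$.
\begin{enumerate}
\item For any finite tree, any positive weights and any non-empty $S \subseteq V$, there is a stochastic extension operator $H$ such that for any Banach space $X$ and any $f: S \rightarrow X$,
$$ \| Hf \|_{\dot{W}^{1,p}(V)} \leq 2e \cdot \| f \|_{\dot{W}^{1,p}(S)}. $$
\item For any $\lambda < 2e$ there are $n \geq 1$ and a radially-symmetric binary tree on which every linear extension operator for $\ell_\infty^n$-valued functions has norm larger than $\lambda$. If $p = 1$ or $p = \infty$, one may take $n = 1$.
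\end{enumerate}
\end{theorem}

Throughout, $q$ is the exponent dual to $p$. For $1 < p < \infty$ and real-valued functions on a radially-symmetric binary tree, Fefferman and Klartag \cite{FK} constructed a linear extension operator of norm at most $C \max \{p, q\}$. A range of weights had been treated earlier in \cite{BBGS} by plain averaging. It was conjectured in \cite{FK} that general weights allow no bound in terms of $p$ alone. Yang, Yuan and Zhao \cite[Theorem 2.1]{YYZ} recently disproved this conjecture, in the course of solving the extension problem for $\dot{W}^{2,p}(\RR^2)$ with $1 < p < 2$. They do not specify their constant; their argument gives $Cq$, which is unbounded as $p \rightarrow 1$. The cases $p = 1, \infty$ are listed as open in \cite{FK}. For $p = \infty$ the problem is one of Lipschitz extension, where a universal bound goes back to Matou\v{s}ek \cite{Mat}, and for $p = 1$ a universal bound is implicit in work on flow sparsifiers, see \cite{EGKRTT}. As far as we know, the optimal constant was not known for any $p \neq 2$.

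\medskip Our operator is explicit for $1 < p < \infty$. It is built from the same two objects as the operator of \cite{YYZ}: the $p$-harmonic potential $u$ of the root, and the martingale formed by the averages of $f$ over subtrees. In \cite{YYZ} the martingale is averaged uniformly over the levels between $u$ and $2u$. We average it over the levels between $u$ and $e^q u$, uniformly in $\log u$. The derivative of the extension is then a single martingale increment, which can be estimated without loss. A unit window on a logarithmic scale is also the familiar source of the number $e$ in randomized doubling algorithms \cite{CK}.

\medskip For real-valued functions one can do better when $1 < p < \infty$. Write $\bar{C}_p$ for the least constant such that all finite weighted trees and all sets $S$ admit a linear extension operator of norm at most $\bar{C}_p$ for $X = \RR$.

\begin{theorem} \label{thm_real} Let $1 \leq p \leq \infty$ and $\theta = |1 - 2/p|$. Then
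$$ 1 + \frac{\theta^2}{20} \leq \bar{C}_p \leq \min \left\{ 2^{\theta} e, \ 8^{\theta}, \ 1 + 1000 \, \theta^2 \right\}. $$
Moreover, $\bar{C}_1 = \bar{C}_\infty = 2e$, and $\bar{C}_p \rightarrow 2e$ both as $p \rightarrow 1$ and as $p \rightarrow \infty$.
\end{theorem}

In particular, $2e$ is the best constant that serves all $1 < p < \infty$ in the theorem of Fefferman and Klartag. We have not determined the exact value of $\bar{C}_p$ for $p \notin \{1, 2, \infty\}$.

\medskip Is it necessary to assume that the graph is a tree? When $p = 2$, harmonic extension has norm one on every graph. For the other exponents there is a dichotomy. Recall that a minor of a graph is obtained by deleting vertices, and deleting or contracting edges.

\begin{theorem} \label{thm_graphs} Let $1 \leq p \leq \infty$.
\begin{enumerate}
\item If the graph does not have the complete graph $K_r$ as a minor, then the first part of Theorem \ref{thm_main} holds with $2e$ replaced by a constant depending only on $r$.
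\item If $p \neq 2$, then for any $\lambda < \infty$ there are a finite weighted graph and a set $S$ for which every linear extension operator for real-valued functions has norm larger than $\lambda$.
\end{enumerate}
\end{theorem}

Thus planar graphs admit linear extension with a universal constant. More generally, for $p \neq 2$ a minor-closed family $\cG$ admits a uniform bound exactly when $\cG$ is not the family of all graphs. The obstruction anticipated in \cite{FK} does exist, but it requires arbitrarily large complete minors.

\medskip The upper bounds above also settle the question in \cite{FK} about the inhomogeneous space, in which $\sum_{x \in V} m_x |F(x)|^p$ is added to $\| F \|^p_{\dot{W}^{1,p}(V)}$ for given $m_x > 0$ (with maxima in place of sums if $p = \infty$). Attach to each $x \in V$ a new leaf by an edge of weight $m_x$, add the new leaves to $S$, and prescribe the value zero there. The inhomogeneous norm becomes the homogeneous seminorm on the enlarged graph. Since new leaves create no cycles, linear extension holds with the same constants.

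\medskip The two parts of Theorem \ref{thm_main} are proved in Sections \ref{sec2} and \ref{sec3}, and Theorem \ref{thm_real} in Section \ref{sec4}. Section \ref{sec5} derives the first part of Theorem \ref{thm_graphs} from known results on random retractions, and Section \ref{sec6} contains the counterexample.

\medskip In a tree with root $o$, the parent of $x \neq o$ is denoted by $\hat{x}$. The edge from $\hat{x}$ to $x$ is identified with $x$, so that $\nabla F(x) = F(x) - F(\hat{x})$. A vertex counts among its own ancestors and descendants, and $L(x)$ is the set of leaves descending from $x$. In our examples the weights are specified by lengths $\ell(a) > 0$ and masses $\nu(a) > 0$ on the edges. We take $W_a = \nu(a) \ell(a)^{-p}$ for $p < \infty$ and $W_a = 1/\ell(a)$ for $p = \infty$, so that
\begin{equation} \| F \|_{\dot{W}^{1,p}(V)} = \| \nabla F / \ell \|_{L^p(\nu)}. \label{eq_nu} \end{equation}

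\section{Martingales on a weighted tree}
\label{sec2}

We begin with two reductions. The first applies to any graph.

\begin{lemma} \label{lem_end} Fix a graph, a set $S$ and $\lambda > 0$. Suppose that for all $1 < p < \infty$ and all weights there is a stochastic extension operator whose norm is at most $\lambda$ for every $X$. Then the same is true for $p = 1$ and $p = \infty$.
\end{lemma}

\begin{proof} The bound on the norm says that $\| H(F|_S) \|_{\dot{W}^{1,p}(V)} \leq \lambda \| F \|_{\dot{W}^{1,p}(V)}$ for all $F: V \rightarrow X$. The stochastic extension operators form a compact set. We may therefore pass to the limit in this inequality along a subsequence, either as $p \rightarrow 1$ with the weights $W_a$, or as $p \rightarrow \infty$ with the weights $W_a^p$.
\end{proof}

Let $1 < p < \infty$, and let $(V,E)$ be a tree. A leaf outside $S$ may be deleted, with the rule that $Hf$ takes there the same value as at its neighbor. Repeating this, we arrange that all leaves lie in $S$. Cutting the tree at the vertices of $S$ now splits $E$ into subtrees, each of which meets $S$ exactly in its leaves. The $p$-th powers of both seminorms are additive over these subtrees, and a subtree with one edge needs no extension. Hence we may assume that $S$ is the set of leaves, and that the tree has a root $o \notin S$.

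\medskip The next lemma appears in the proof of \cite[Theorem 2.1]{YYZ}, where $u$ is found by minimizing the energy. We give a recursive construction.

\begin{lemma} \label{lem_pot} There are a function $u: V \rightarrow [0,1]$ with $u(o) = 1$ and $u|_S = 0$, a probability measure $\mu$ on $S$ and a number $\kappa > 0$, such that for all $x \neq o$ we have $u(x) < u(\hat{x})$ and
\begin{equation} W_x \left( u(\hat{x}) - u(x) \right)^{p-1} = \kappa \, \mu(L(x)). \label{eq_flow} \end{equation}
\end{lemma}

\begin{proof} Define $\kappa_x > 0$ from the leaves upward. For a leaf set $\kappa_x = W_x$, and for any other $x \neq o$ set
$$ \sigma_x = \sum_{y \, ; \, \hat{y} = x} \kappa_y, \qquad \kappa_x^{1-q} = W_x^{1-q} + \sigma_x^{1-q}. $$
Let $u(o) = 1$ and $u|_S = 0$, and let $u(x) = (\kappa_x / \sigma_x)^{q-1} u(\hat{x})$ at the remaining vertices. Then $u(\hat{x}) - u(x) = (\kappa_x / W_x)^{q-1} u(\hat{x}) > 0$ for all $x \neq o$. Since $(p-1)(q-1) = 1$, the left-hand side of (\ref{eq_flow}) equals $I_x := \kappa_x u(\hat{x})^{p-1}$. If $x \neq o$ is not a leaf, then
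$$ \sum_{y \, ; \, \hat{y} = x} I_y = \sigma_x u(x)^{p-1} = \kappa_x u(\hat{x})^{p-1} = I_x. $$
Hence $I_x = \sum_{\omega \in L(x)} I_\omega$, and we take $\kappa = \sum_{\omega \in S} I_\omega$ and $\mu(\{\omega\}) = I_\omega / \kappa$.
\end{proof}

After multiplying the weights by a constant, we may assume that $\kappa = 1$. Assign to each vertex the time
$$ t(x) = \frac{1}{q} \log \frac{1}{u(x)} \in [0, \infty], $$
and to each edge the interval $J_x = \{ t \in \RR \, ; \, t(\hat{x}) < t \leq t(x) \}$. Along any path from the root to a leaf, these intervals partition $(0, \infty)$. Thus for each $t > 0$ the sets $L(x)$ with $t \in J_x$ partition $S$, and the partition becomes finer as $t$ grows. Write $\EE_t$ for the conditional expectation with respect to this partition and the measure $\mu$. For $t \leq 0$ let $\EE_t f = \int f d\mu$. Note that $\EE_t f = f$ for large $t$.

\medskip A {\it process} is a measurable family of functions $g_t: S \rightarrow X$, indexed by $t > 0$, with $\EE_t g_t = g_t$. We set $g_t = 0$ for $t \leq 0$. For $t \in J_x$, the constant value of $g_t$ on $L(x)$ is denoted by $g_t(x)$. For $1 \leq r \leq \infty$ let
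$$ \| g \|_r = \Big( \int_0^\infty e^{rt} \| g_t \|_{L^r(\mu)}^r \, dt \Big)^{1/r}, $$
with the essential supremum of $e^t \| g_t \|_{L^\infty(\mu)}$ when $r = \infty$. If one of these norms is finite then $g$ is integrable in $t$, and we define $\cI g: V \rightarrow X$ by
$$ \cI g(x) = \int_0^{t(x)} g_t(\omega) \, dt \qquad \qquad (\omega \in L(x)). $$
The choice of $\omega$ does not matter.

\begin{lemma} \label{lem_iso} For any process $g$ with $\| g \|_p < \infty$ we have $\| \cI g \|_{\dot{W}^{1,p}(V)} \leq q^{-1/q} \| g \|_p$. Every $F: V \rightarrow X$ with $F(o) = 0$ equals $\cI g$ for some $g$ for which equality holds.
\end{lemma}

\begin{proof} We have $\nabla \cI g(x) = \int_{J_x} g_t(x) dt$ and $\int_{J_x} e^{-qt} dt = (u(\hat{x}) - u(x))/q$. By H\"older's inequality and (\ref{eq_flow}),
$$ W_x |\nabla \cI g(x)|^p \leq q^{1-p} \mu(L(x)) \int_{J_x} e^{pt} |g_t(x)|^p \, dt. $$
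Summing over $x$ gives the inequality. Equality holds when $g_t(x) = e^{-qt} v_x$ on each $J_x$, and the vectors $v_x \in X$ can be chosen to produce any given $\nabla F$.
\end{proof}

For $\tau > 0$ and a process $g$, define a new process by
\begin{equation} (T_\tau g)_t = (\EE_t - \EE_{t - \tau}) f, \qquad \text{where} \quad f = (\cI g)|_S = \int_0^\infty g_s \, ds. \label{eq_T} \end{equation}
Integrating in $t$, we find that
\begin{equation} \int_0^t (T_\tau g)_s \, ds = \int_{t - \tau}^t \EE_s f \, ds - \tau \EE_0 f, \qquad \qquad \int_0^\infty (T_\tau g)_s \, ds = \tau (f - \EE_0 f). \label{eq_int} \end{equation}

\begin{proposition} \label{prop_T} For $1 \leq r \leq \infty$ we have $\| T_\tau g \|_r \leq 2 e^{\tau} \| g \|_r$. When $X = \RR$, the factor $2$ may be replaced by $2^{|1 - 2/r|}$.
\end{proposition}

\begin{proof} If $s \leq t - \tau$, then both $\EE_t$ and $\EE_{t - \tau}$ fix $g_s$. Therefore
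$$ (T_\tau g)_t = (\EE_t - \EE_{t - \tau}) \int_{t - \tau}^\infty g_s \, ds. $$
The operator $\EE_t - \EE_{t-\tau}$ has norm at most $2$ on $L^r(\mu)$. With $\varphi(s) = e^s \| g_s \|_{L^r(\mu)}$, we obtain
$$ e^t \| (T_\tau g)_t \|_{L^r(\mu)} \leq 2 \int_{-\tau}^\infty e^{-s} \varphi(t + s) \, ds. $$
By Minkowski's inequality, the $L^r(dt)$-norm of the right-hand side is at most $2 e^\tau \| \varphi \|_{L^r(\RR)} = 2 e^\tau \| g \|_r$. On scalar functions $\EE_t - \EE_{t - \tau}$ is an orthogonal projection in $L^2(\mu)$, so by the Riesz--Thorin theorem its norm on $L^r(\mu)$ is at most $2^{|1 - 2/r|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, part 1] Set $Hf = f$ on $S$, and for $x \notin S$ set
\begin{equation} Hf(x) = \int_{t(x) - 1}^{t(x)} \EE_s f(\omega) \, ds \qquad \qquad (\omega \in L(x)). \label{eq_H} \end{equation}
This is a stochastic extension operator. Let $F$ be any extension of $f$. Since $H$ preserves constants, we may assume that $F(o) = 0$. Write $F = \cI g$ with equality in Lemma \ref{lem_iso}. By (\ref{eq_int}) we have $Hf = \EE_0 f + \cI T_1 g$. Hence, by Lemma \ref{lem_iso} and Proposition \ref{prop_T},
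\begin{equation} \| Hf \|_{\dot{W}^{1,p}(V)} \leq q^{-1/q} \| T_1 g \|_p \leq 2e \cdot q^{-1/q} \| g \|_p = 2e \| F \|_{\dot{W}^{1,p}(V)}. \label{eq_2e} \end{equation}
The cases $p = 1, \infty$ follow from Lemma \ref{lem_end}.
\end{proof}

{\it An example.} On a radially-symmetric binary tree with weight $W_k$ at depth $k$, the measure $\mu$ is uniform, and the value of $u$ at depth $s$ is proportional to $\sum_{k > s} (2^k W_k)^{1-q}$. When $W_k = 2^{-k}$, the potential is proportional to the distance from the leaves. The value of $Hf$ at a vertex at distance $h$ from the leaves is then a mixture of the means of $f$ below its ancestors at distance up to about $e^q h$ from the leaves.

\section{A lower bound on the binary tree}
\label{sec3}

Let $V = \bigcup_{k=0}^N \{0,1\}^k$ and $S = \{0,1\}^N$, and fix $\beta > 1$. Write $d(x)$ for the depth of $x$. An edge $x$ of depth $k$ receives the length and the mass
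$$ \ell(x) = \begin{cases} \beta^{1-k} - \beta^{-k} & k < N \\ \beta^{1-N} & k = N \end{cases} \qquad \qquad \nu(x) = (\beta/2)^k \ell(x), $$
and the seminorm is given by (\ref{eq_nu}). A vertex of depth $k < N$ lies at distance $\beta^{-k}$ from each leaf below it, and $\nu(E) = N(\beta - 1) + 1$. Put
$$ \alpha = \frac{2e \log \beta}{\beta}, \qquad \Lambda = \frac{\alpha N}{\nu(E)}, \qquad \varepsilon = \min_{x \in E} \frac{\nu(x)}{\nu(E)}. $$

\begin{proposition} \label{prop_low} Let $1 \leq p \leq \infty$. On this tree, any linear extension operator has norm at least $\Lambda$ when $X = \ell_\infty(E)$, and norm at least $\Lambda \, \varepsilon^{\min \{1/p, 1/q\}}$ when $X = \RR$.
\end{proposition}

For $\beta = 1 + N^{-1/2}$ we have $\Lambda \rightarrow 2e$ as $N \rightarrow \infty$. Thus Proposition \ref{prop_low} implies part 2 of Theorem \ref{thm_main}. Together with part 1, it also implies the last sentence of Theorem \ref{thm_real}, because $\varepsilon$ does not depend on $p$.

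\medskip The proof uses one test function for each edge. For $y \in E$ with sibling $y'$, let $\psi_y = 1_{L(y)} - 1_{L(y')}$. For $x \in E$ define
$$ f_x = \alpha \beta^{-d(x)} \sum_y \psi_y, $$
where $y$ runs over the ancestors of $x$ other than the root.

\begin{lemma} \label{lem_test} Each $f_x$ has an extension $F_x: V \rightarrow \RR$ with $|\nabla F_x| \leq \ell$ on all edges. Furthermore, any linear extension operator $H: \RR^S \rightarrow \RR^V$ satisfies
\begin{equation} \sum_{x \in E} \nu(x) \frac{\nabla (H f_x)(x)}{\ell(x)} = \Lambda \, \nu(E). \label{eq_trace} \end{equation}
\end{lemma}

\begin{proof} Let $k = d(x)$, and for a leaf $\omega$ let $r(\omega)$ be the length of the longest common prefix of $x$ and $\omega$. The sum $\sum_y \psi_y(\omega)$ equals $r(\omega) - 1$ if $r(\omega) < k$, and it equals $k$ if $r(\omega) = k$. Consider two leaves with $r = r(\omega) < r(\omega')$. Their distance is $2 \beta^{-r}$. With $n = k - r + 1$, the inequality $ez \leq e^z$ gives $e n \log \beta \leq \beta^n$, and so
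$$ |f_x(\omega) - f_x(\omega')| \leq \alpha \beta^{-k} n \leq 2 \beta^{n - 1 - k} = 2 \beta^{-r}. $$
Thus $f_x$ is $1$-Lipschitz, and $F_x(z) = \min_{\omega \in S} (f_x(\omega) + \mathrm{dist}(z, \omega))$ is the required extension.

\medskip The left-hand side of (\ref{eq_trace}) equals
$$ \alpha \sum_{y \in E} \ \sum_{x \text{ descendant of } y} 2^{-d(x)} \nabla (H \psi_y)(x). $$
Fix $y$ of depth $j$. For $k \geq j$ let $m_k$ be the mean of $H \psi_y$ over the descendants of $y$ of depth $k$, and let $m_{j-1} = H \psi_y(\hat{y})$. The terms with $d(x) = k$ in the inner sum add up to $2^{-j}(m_k - m_{k-1})$. Since $m_N = 1$, the inner sum equals $2^{-j}(1 - H \psi_y(\hat{y}))$. Siblings have the same parent and $\psi_{y'} = -\psi_y$, so the terms $H \psi_y(\hat{y})$ cancel in pairs. What remains is $\alpha \sum_{y \in E} 2^{-d(y)} = \alpha N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_low}] Consider first an extension operator for $X = \ell_\infty(E)$. Average its conjugates by the signed permutations of the coordinates of $X$. This does not increase the norm. Only scalar matrices commute with all signed permutations, so the averaged operator applies a single real-valued extension operator $H$ in each coordinate. The $X$-valued function $f = (f_x)_{x \in E}$ has the extension $(F_x)_{x \in E}$, whose seminorm is at most $\nu(E)^{1/p}$. On the other hand $|\nabla (Hf)(x)| \geq \nabla (H f_x)(x)$. By (\ref{eq_trace}) and H\"older's inequality, $\| Hf \|_{\dot{W}^{1,p}(V)} \geq \Lambda \nu(E)^{1/p}$. This proves the first assertion.

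\medskip Now let $X = \RR$, and write $\lambda_p$ for the norm of $H$ at the exponent $p$. We may assume that $H$ preserves constants, as otherwise $\lambda_p = \infty$. By (\ref{eq_trace}) some $x$ satisfies $\nabla (H f_x)(x) \geq \Lambda \ell(x)$, and hence $\lambda_\infty \geq \Lambda$. Next, $f_x = F_x(o) + \sum_{y \in E} \nabla F_x(y) 1_{L(y)}$. The indicator of the descendants of $y$ extends $1_{L(y)}$ and has $\dot{W}^{1,1}$-seminorm $\nu(y)/\ell(y)$. Hence (\ref{eq_trace}) gives
$$ \Lambda \nu(E) \leq \sum_{y \in E} \ell(y) \| H 1_{L(y)} \|_{\dot{W}^{1,1}(V)} \leq \lambda_1 \nu(E), $$
so that $\lambda_1 \geq \Lambda$. Finally, norms with respect to the probability measure $\nu / \nu(E)$ satisfy
$$ \varepsilon^{1/p} \| \cdot \|_\infty \leq \| \cdot \|_p \leq \| \cdot \|_\infty \qquad \text{and} \qquad \| \cdot \|_1 \leq \| \cdot \|_p \leq \varepsilon^{-1/q} \| \cdot \|_1. $$
Therefore $\lambda_p \geq \varepsilon^{1/p} \lambda_\infty$ and $\lambda_p \geq \varepsilon^{1/q} \lambda_1$.
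\end{proof}

\section{Real-valued functions}
\label{sec4}

It remains to prove the two inequalities of Theorem \ref{thm_real} for $1 < p < \infty$. We return to the setting of Section \ref{sec2}, with scalar processes. The bound $\bar{C}_p \leq 2^\theta e$ follows from (\ref{eq_2e}) and the last sentence of Proposition \ref{prop_T}. Near $p = 2$ it is better to mix windows of different lengths, and we set
$$ P = \int_0^\infty 4 e^{-2\tau} T_\tau \, d\tau. $$
Let $\Omega$ be the disjoint union of the intervals $J_x$, with the measure $\mu(L(x)) dt$ on $J_x$. We identify a process $g$ with the function $e^t g_t(x)$ on $\Omega$. Then $\| g \|_r$ is the norm of $L^r(\Omega)$.

\begin{lemma} \label{lem_P} The operator $P$ is an orthogonal projection in $L^2(\Omega)$, and its norm on real or complex $L^r(\Omega)$ is at most $8$ for all $1 \leq r \leq \infty$. There is a linear extension operator whose norm is at most $\| P \|_{L^p \rightarrow L^p}$.
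\end{lemma}

\begin{proof} Proposition \ref{prop_T} gives the bound $\int_0^\infty 8 e^{-\tau} d\tau = 8$. With $f$ as in (\ref{eq_T}), the process $Pg$ is a linear function of $f$, and it vanishes when $f$ is constant. Since $\int_0^\infty 4 \tau e^{-2\tau} d\tau = 1$, formula (\ref{eq_int}) shows that
\begin{equation} \int_0^\infty (Pg)_t \, dt = f - \EE_0 f. \label{eq_Pint} \end{equation}
Thus $f \mapsto \EE_0 f + \cI P g$ is a linear extension operator, and its norm is estimated as in (\ref{eq_2e}).

\medskip Let $\cN \subseteq L^2(\Omega)$ consist of the processes $\gamma$ for which $\int_0^\infty \gamma_t dt$ is constant on $S$. By (\ref{eq_Pint}), $g - Pg \in \cN$ for $g \in L^2(\Omega)$. It suffices to show that $Pg$ is orthogonal to $\cN$. The function $Z = \int_{-\infty}^\infty 4 e^{2s} (f - \EE_s f) ds$ has mean zero, and
$$ \EE_t Z = \int_{-\infty}^t 4 e^{2s} (\EE_t - \EE_s) f \, ds = e^{2t} (Pg)_t. $$
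Hence for $\gamma \in \cN$,
$$ \langle Pg, \gamma \rangle = \int_0^\infty \int_S (\EE_t Z) \gamma_t \, d\mu \, dt = \int_S Z \Big( \int_0^\infty \gamma_t \, dt \Big) d\mu = 0. \qedhere $$
\end{proof}

The Riesz--Thorin theorem now gives $\bar{C}_p \leq 8^\theta$. The fact that $P$ is a projection yields a quadratic improvement. The first step below is the commutator estimate of Rochberg and Weiss \cite{RW}, in the form used by Iwaniec and Sbordone \cite{IS}.

\begin{lemma} \label{lem_quad} The norm of $P$ on real $L^p(\Omega)$ is at most $1 + 1000 \, \theta^2$.
\end{lemma}

\begin{proof} Since $P$ is self-adjoint we may assume that $p < 2$, so that $2/p = 1 + \theta$ and $2/q = 1 - \theta$. We may also assume that $\theta \leq 1/2$, i.e., $q \leq 4$, as otherwise the bound $8$ suffices. Let $g \in L^p$ be such that $v = Pg$ has $\| v \|_p = 1$. Put $v^* = \sgn(v) |v|^{p-1}$ and $w = (I - P) v^*$.

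\medskip We claim that $\| w \|_q \leq 18 \theta$. Let $\gamma$ be a real simple function with $\| \gamma \|_p = 1$. For complex $z$ with $|z| < 1$, define
$$ v_z = \sgn(v) |v|^{p(1+z)/2}, \qquad \gamma_z = \sgn(\gamma) |\gamma|^{p(1-z)/2}, \qquad \Phi(z) = \int_\Omega v_z \cdot (I - P) \gamma_z. $$
The function $\Phi$ is holomorphic, since $|v_z| \leq 1 + |v|^p$ and $P$ maps simple functions into $L^1 \cap L^\infty$. The functions $v_z$ and $\gamma_z$ are unit vectors in $L^r$ and in its dual, where $2/r = 1 + \mathrm{Re} \, z$. Hence $|\Phi| \leq 9$. As $v_\theta = v = Pv$, we have $\Phi(\theta) = 0$. By the Schwarz--Pick lemma,
$$ \Big| \int_\Omega w \gamma \Big| = |\Phi(-\theta)| \leq 9 \cdot \frac{2\theta}{1 + \theta^2}, $$
and the claim follows.

\medskip Since $\int v w = 0$, we have $\| v^* + w \|_q \geq \int v (v^* + w) = 1$. For $q \geq 2$, the uniform smoothness inequality of $L^q$, see \cite{BCL}, states that
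$$ \| v^* + w \|_q^2 + \| v^* - w \|_q^2 \leq 2 \| v^* \|_q^2 + 2(q-1) \| w \|_q^2. $$
Consequently $\| P v^* \|_q^2 = \| v^* - w \|_q^2 \leq 1 + 6 (18 \theta)^2$, and
$$ \| Pg \|_p = 1 = \int_\Omega v v^* = \int_\Omega g \cdot P v^* \leq (1 + 972 \, \theta^2) \| g \|_p. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_real}] Only the lower bound remains. Take the star with three leaves and unit weights. An operator of finite norm preserves constants, and after averaging over permutations of the leaves it assigns to the center the mean of $f$. For $f = (2,-1,-1)$ the seminorm of this extension is $(2^p + 2)^{1/p}$. The trace seminorm is
$$ \min_{c \in \RR} \left( |2-c|^p + 2 |1+c|^p \right)^{1/p} = 3 (1 + 2^{1-q})^{-1/q}. $$
Taking the ratio and writing $\phi(s) = \log(1 + 2^s)$, we get
$$ \log \bar{C}_p \geq \frac{\phi(p-1)}{p} + \frac{\phi(q-1)}{q} - \phi(1). $$
The right-hand side and $\theta$ are symmetric in $p$ and $q$, so let $p \leq 2$. The function $\phi$ is convex, and $\phi'' \geq \frac{2}{9} \log^2 2$ on $[0,1]$. Expand both terms around $s = 1$. The linear terms cancel because $(p-2)/p + (q-2)/q = 0$, and we are left with
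$$ \log \bar{C}_p \geq \frac{\log^2 2}{9} \cdot \frac{(2-p)^2}{p} \geq \frac{\theta^2}{20}. \qedhere $$
\end{proof}

\section{Graphs with an excluded minor}
\label{sec5}

A {\it retraction} is a map $\rho: V \rightarrow S$ that fixes each point of $S$. We say that a graph and a set $S$ have {\it stretch at most $\lambda$} if for any positive edge lengths there is a random retraction with
$$ \EE \, \mathrm{dist}(\rho(x), \rho(y)) \leq \lambda \, \mathrm{dist}(x,y) \qquad \qquad (x,y \in V), $$
where $\mathrm{dist}$ is the shortest-path metric. The following theorem is due to Calinescu, Karloff and Rabani \cite{CKR}, and it rests on the decompositions of Klein, Plotkin and Rao \cite{KPR}. See also Lee and Naor \cite{LN}, and \cite[Section 2]{EGKRTT} for this formulation.

\begin{theorem} \label{thm_CKR} A finite connected graph with no $K_r$ minor, together with any non-empty set $S$, has stretch at most a constant depending only on $r$.
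\end{theorem}

Part 1 of Theorem \ref{thm_graphs} is therefore a consequence of the next proposition. It is an $L^p$ version of the exchange between distances and capacities due to R\"acke \cite{R} and to Andersen and Feige \cite{AF}. Englert and R\"acke \cite{ER} made a similar passage to $L^p$-norms for oblivious routing.

\begin{proposition} \label{prop_transfer} Suppose that the stretch is at most $\lambda$. Then for any $1 \leq p \leq \infty$ and any weights, there is a stochastic extension operator whose norm is at most $\lambda$ for every Banach space $X$.
\end{proposition}

\begin{proof} By Lemma \ref{lem_end} we may assume that $1 < p < \infty$. Consider a random retraction $\rho$ together with, for each edge $a$, a random simple path $\Gamma_a$ from $\rho(a^-)$ to $\rho(a^+)$. Define
$$ Hf(x) = \EE f(\rho(x)), \qquad \qquad A(a,b) = \PP(b \in \Gamma_a) \qquad (a, b \in E). $$
Then $H$ is a stochastic extension operator, and for any extension $F$ of $f$,
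$$ |\nabla (Hf)(a)| \leq \sum_{b \in E} A(a,b) |\nabla F(b)|. $$
The matrices $A$ that arise in this way form a compact convex set $\cK$. It suffices to find $A \in \cK$ whose norm on $L^p(E, W)$ is at most $\lambda$. Since $A$ has non-negative entries, this norm is the maximum of
$$ \Psi(A; \xi, \zeta) = \sum_{a, b \in E} A(a,b) \, W_a^{1/p} W_b^{-1/p} \, \xi_a^{1/q} \zeta_b^{1/p} $$
over all pairs of probability vectors $\xi, \zeta$ on $E$. The function $\Psi$ is continuous and linear in $A$. It is jointly concave in $(\xi, \zeta)$, because $(s,t) \mapsto s^{1/q} t^{1/p}$ is concave. By the minimax theorem \cite{Sion},
$$ \min_{A \in \cK} \, \max_{\xi, \zeta} \Psi(A; \xi, \zeta) = \max_{\xi, \zeta} \, \min_{A \in \cK} \Psi(A; \xi, \zeta). $$
By continuity, in bounding the right-hand side we may assume that $\zeta$ is strictly positive. Apply the hypothesis to the lengths $\ell(b) = (\zeta_b / W_b)^{1/p}$, and let each $\Gamma_a$ be a shortest path. The resulting matrix satisfies $\sum_b A(a,b) \ell(b) \leq \lambda \ell(a)$ for all $a$. Hence
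$$ \Psi(A; \xi, \zeta) \leq \lambda \sum_{a \in E} \xi_a^{1/q} \zeta_a^{1/p} \leq \lambda. \qedhere $$
\end{proof}

\section{A counterexample among general graphs}
\label{sec6}

Part 2 of Theorem \ref{thm_graphs} follows from the next statement.

\begin{proposition} \label{prop_counter} Let $1 \leq p \leq \infty$, and let $k \geq 2$ be a power of two. There are a weighted graph with at most $k^{Ck}$ vertices and a set $S$, such that any linear extension operator for real-valued functions has norm at least $k^{|1/2 - 1/p|}/16$. Here $C$ is a universal constant.
\end{proposition}

We extend linear functions and average their gradients, in order to produce an approximate projection in $\ell_p^{2k}$. This method comes from the Lipschitz theory \cite{L, JL}. The badly complemented subspace that we use is defined by a Hadamard matrix, as in Sobczyk \cite{Sob}.

\medskip Let $B$ be the $k \times k$ Walsh--Hadamard matrix. It is symmetric, its entries are $\pm 1$, and $U = k^{-1/2} B$ satisfies $U^2 = I$. Write $e_1, \ldots, e_k$ for the standard basis of $\RR^k$. With $M = 6k^4$ and $N = M^2$, set
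$$ V = \{1, \ldots, N\}^k \times \{-M, \ldots, M\}^k, \qquad \qquad S = \{ (z,s) \in V \, ; \, s = 0 \}. $$
There are $2k$ classes of edges. The class $E_j$ consists of the edges from $(z,s)$ to $(z + e_j, s - B e_j)$, which have length $\ell = 1$. The class $E_j'$ consists of the edges from $(z,s)$ to $(z, s + e_j)$, which have length $\ell = k^{-1/2}$. An edge is present whenever both its endpoints lie in $V$, so the graph is connected and each class has at most $\# V$ edges. For $G: V \rightarrow \RR$ define $m(G), m'(G) \in \RR^k$ by
$$ m(G)_j = \frac{1}{\# V} \sum_{a \in E_j} \nabla G(a), \qquad \qquad m'(G)_j = \frac{\sqrt{k}}{\# V} \sum_{a \in E_j'} \nabla G(a). $$

\begin{lemma} \label{lem_paths} For each $j$ we have $\# E_j \geq \# V / 2$, and there is $\eta_j: E \rightarrow \RR$ with $\sum_a |\eta_j(a)| \leq k^{-2}$ such that for any $G$ vanishing on $S$,
$$ \left( m(G) + U m'(G) \right)_j = \sum_{a \in E} \eta_j(a) \nabla G(a). $$
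\end{lemma}

\begin{proof} Multiplied by $\# V$, the left-hand side becomes
\begin{equation} \sum_{a \in E_j} \nabla G(a) + \sum_{i=1}^k B_{ij} \sum_{a \in E_i'} \nabla G(a). \label{eq_sum} \end{equation}
Let $V'$ be the set of $(z,s) \in V$ with $z_j < N$ and $\| s \|_\infty < M$. Its complement has at most $(1/N + k/M) \# V \leq (2k/M) \# V$ elements. From any $(z,s) \in V'$ we can walk within $V$ to $(z + e_j, s)$ in $k+1$ steps. First follow an edge of $E_j$, and then for $i = 1, \ldots, k$ follow an edge of $E_i'$ in the direction given by the sign $B_{ij}$. As the starting point ranges over $V'$, each step runs through $\# V'$ distinct edges of its class. In particular $\# E_j \geq \# V' \geq \# V / 2$. Moreover, (\ref{eq_sum}) equals
$$ \sum_{(z,s) \in V'} \left[ G(z + e_j, s) - G(z,s) \right] $$
plus at most $(k+1)(2k/M) \# V$ terms of the form $\pm \nabla G(a)$. The last sum telescopes in $z_j$, leaving at most $2 \# V / N$ terms $\pm G(z,s)$. Since $G(z,0) = 0$, each of these is a sum of at most $kM$ terms $\pm \nabla G(a)$. We have thus written (\ref{eq_sum}) as a sum of at most $(6k^2/M) \# V = k^{-2} \# V$ terms $\pm \nabla G(a)$, with edges and signs independent of $G$.
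\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_counter}] Let $\nu = \nu_0 + \nu_1$, where $\nu_0(a) = 1/\# V$ and $\nu_1(a) = k \sum_j |\eta_j(a)|$. Write $\| G \|$ for the seminorm (\ref{eq_nu}). Each class of edges has $\nu_0$-measure at most one, and $\nu_1(E) \leq 1$. Since $\ell \leq 1$, H\"older's inequality and Lemma \ref{lem_paths} give
\begin{equation} \| m(G) \|_p, \ \| m'(G) \|_p \leq \| G \|, \qquad \text{and} \qquad \left| (m(G) + U m'(G))_j \right| \leq \frac{\| G \|}{k} \quad \text{if } G|_S = 0. \label{eq_m} \end{equation}
For $v \in \RR^k$, the function $f_v(z,0) = \langle v, z \rangle$ on $S$ has the two extensions
$$ F_v(z,s) = \langle v, z \rangle, \qquad \qquad F_v'(z,s) = \langle v, z + B^{-1} s \rangle. $$
The quotient $\nabla F_v / \ell$ equals $v_j$ on $E_j$ and vanishes on $E_j'$. The quotient $\nabla F_v' / \ell$ vanishes on $E_j$ and equals $(Uv)_j$ on $E_j'$. Hence $\| F_v \| \leq 2 \| v \|_p$ and $\| F_v' \| \leq 2 \| Uv \|_p$.

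\medskip Let $H$ be a linear extension operator of finite norm $\lambda \geq 1$. Define $k \times k$ matrices $R, R'$ by $Rv = m(H f_v)$ and $R' v = m'(H f_v)$. By (\ref{eq_m}),
\begin{equation} \| Rv \|_p, \ \| R' v \|_p \leq 2 \lambda \min \{ \| v \|_p, \| Uv \|_p \}. \label{eq_R} \end{equation}
The function $G = H f_{e_j} - F_{e_j}$ vanishes on $S$ and has $\| G \| \leq 4 \lambda$. Also $m(F_{e_j})_j \geq 1/2$ and $m'(F_{e_j}) = 0$. By (\ref{eq_m}), the $j$-th diagonal entry of $R + UR'$ is at least $1/2 - 4\lambda/k$, and therefore
\begin{equation} \tr R + \tr (U R') \geq k/2 - 4 \lambda. \label{eq_tr} \end{equation}
Put $\delta = k^{-|1/2 - 1/p|}$. If $p \geq 2$, then $\| U e_j \|_p = \delta$, and we write
$$ \tr R = \sum_j \langle R e_j, e_j \rangle, \qquad \qquad \tr (UR') = \sum_j \langle R' U e_j, e_j \rangle. $$
If $p \leq 2$, then $\| U e_j \|_q = \delta$, and we write
$$ \tr R = \sum_j \langle R U e_j, U e_j \rangle, \qquad \qquad \tr (UR') = \sum_j \langle R' e_j, U e_j \rangle. $$
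In both cases (\ref{eq_R}) and $U^2 = I$ show that every summand is at most $2 \lambda \delta$. Together with (\ref{eq_tr}) this gives $1/2 \leq 4 \lambda \delta + 4 \lambda / k \leq 8 \lambda \delta$, as required.
\end{proof}

\bigskip
\noindent {\it Remarks.}\nopagebreak
\begin{enumerate}
\item For $p = \infty$, the constant $2e$ cannot be lowered by allowing non-linear extensions of Banach-valued maps. Indeed, let $X$ be the dual of the space of real Lipschitz functions on $S$ that vanish at a base point. The evaluation map $S \rightarrow X$ is $1$-Lipschitz, and any $\lambda$-Lipschitz extension of it defines a linear extension operator of norm at most $\lambda$ for real-valued functions. Hence $2e$ is the optimal constant in Matou\v{s}ek's theorem \cite{Mat} for finite trees.

\item Any graph with $\# S = n \geq 3$ has stretch $O(\log n / \log \log n)$, by \cite{FHRT}. Propositions \ref{prop_transfer} and \ref{prop_counter} thus place the worst extension constant among such graphs between $c (\log n / \log \log n)^{|1/2 - 1/p|}$ and $C \log n / \log \log n$. We do not know its order of growth. The optimal constant for planar graphs is also open, as is the exact value of $\bar{C}_p$ for $p \notin \{1, 2, \infty\}$.
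\end{enumerate}

\end{document}
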